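# A short proof that Euclidean algorithms over imaginary quadratic fields are Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Lim proved a central limit theorem for the cost of the nearest-integer Euclidean algorithm in the five Euclidean imaginary quadratic fields. Their theorem has rate $O(1/\sqrt{\log N})$ and power-saving asymptotics for the mean and variance. We give a short, self-contained proof of the full statement. All the operator estimates come from one spacing lemma, which expresses the discreteness of $\mathrm{GL}_2(\mathcal O)$. The proof treats the five fields together, and it also covers signed costs of logarithmic growth.

## 1. Introduction

Let $K=\mathbb Q(\sqrt{-d})$ with $d\in\{1,2,3,7,11\}$, and let $\mathcal O$ be its ring of integers. The set
$$I=\{z\in\mathbb C:\ |z|\le |z-b|\text{ for all }b\in\mathcal O\}$$
is a rectangle or a hexagon, and $\rho:=\max_I|z|^2<1$. Fix a strict fundamental domain $I'$ for $\mathbb C/\mathcal O$ consisting of the interior of $I$ and some of its open sides and vertices. The choice in [KLL, Definition 2.1] is of this kind.

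For $x\in I\setminus\{0\}$, the *digit* $a(x)\in\mathcal O$ and the point $Tx$ are defined by
$$Tx=1/x-a(x)\in I'.$$
We leave $T$ undefined at $0$. For $x=p/q\in I\cap K$ in lowest terms put $Q(x)=|q|^2$. Since $Tx=(q-a(x)p)/p$, we have $Q(Tx)=|x|^2Q(x)$. So the orbit of $x$ reaches $0$ after a finite number $\ell$ of steps, and
$$Q(x)=\prod_{0\le j<\ell}|T^jx|^{-2}.\tag{1}$$

Given a function $c$ on the digits, write $c(x)=c(a(x))$ and define the *total cost* $C(x)=\sum_{0\le j<\ell}c(T^jx)$. Let $\mathbb P_N,\mathbb E_N,\mathbb V_N$ refer to the uniform distribution on
$$\Omega_N=\{x\in I\cap K:\ Q(x)<N\}.$$
The proof is the same with $Q(x)\le N$.

**Theorem.** *Let $c$ be a real function on the digits, not identically zero, with $c(a)=O(\log|a|)$. There are real constants $\mu,\mu_1,\mu_2$ and $\sigma,\gamma>0$ such that, as $N\to\infty$,*
$$\sup_{u\in\mathbb R}\left|\mathbb P_N\left[\frac{C-\mu\log N}{\sigma\sqrt{\log N}}\le u\right]-\frac1{\sqrt{2\pi}}\int_{-\infty}^ue^{-\xi^2/2}\,d\xi\right|=O\left(\frac1{\sqrt{\log N}}\right),$$
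$$\mathbb E_N[C]=\mu\log N+\mu_1+O(N^{-\gamma}),\qquad \mathbb V_N[C]=\sigma^2\log N+\mu_2+O(N^{-\gamma}).$$
*If $c\ge0$, then $\mu>0$.*

This contains the main theorem of Kim, Lee and Lim [KLL, Theorem B]. There $c$ is bounded, nonnegative and not cohomologous to zero, hence not identically zero. (They write $\delta(c)$ for both $\sigma$ and $\sigma^2$.) They also remark that boundedness can be relaxed.

### Previous work

Over $\mathbb Z$, Hensley [Hs] proved the Gaussian law for the number of steps. Baladi and Vallée [BV] obtained general costs and the error terms above by adapting Dolgopyat's method [D]. Morris [M] gave a short proof over $\mathbb Z$, but without error terms.

Over $K$, the only proof I know is that of [KLL]. It rests on the field-by-field analysis of Ei, Nakada and Natsui [ENN]. The recent work of Bordignon and Minelli [BM] builds on the same machinery.

### What is new

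We keep the outline of [BV], in which a transfer operator continues a Dirichlet series to a strip. What is new is a much shorter way to obtain that continuation.

| Used in [KLL] | Used here |
|---|---|
| The finite range theorem of [ENN] and a CW structure | Signs of finitely many Hermitian forms (Lemma 1) |
| Natural extension, dual algorithm, uniform non-integrability, and a family of Gibbs measures | One spacing lemma (Lemma 2) |
| Separate analysis of cells of dimension 0, 1 and 2 | The same lemma (Proposition 3(b)) |
| A two-dimensional van der Corput lemma | The mean of a linear phase over a square |
| Ruelle–Perron–Frobenius theorem and perturbation of the leading eigenvalue | The Fredholm alternative and one scalar equation |

The main point is that the positions and the frequencies of the inverse branches satisfy the same spacing estimate. The first gives an $L^1\to L^\infty$ bound, and the second gives cancellation in $L^1$. Together they give a Dolgopyat-type bound with no prior spectral theory.

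No result of [KLL], [ENN] or [BV] is used. Beyond basic analysis we need two textbook facts.

* **Stability of the index** [Ka, Chapter IV, §5]. Along a norm-continuous path of Banach space operators with closed range and finite-dimensional kernel, the index is constant. Adding a finite-rank operator also preserves the index.
* **Esseen's inequality** [F, §XVI.3]. If a real random variable has characteristic function $\varphi$, then for every $\Xi>0$ its distribution function differs from the standard normal one by
$$O\Big(\Xi^{-1}+\int_{-\Xi}^{\Xi}|\varphi(\xi)-e^{-\xi^2/2}|\,\frac{d\xi}{|\xi|}\Big).$$

Implied constants depend only on $K$, $I'$ and $c$. The symbols $\int f$ and $\|f\|_1$ refer to Lebesgue measure on $I$, normalised to have mass $1$.

## 2. Two consequences of integrality

We first identify the digits. Clearly $a(x)\neq0$. If $a$ is a unit, then $|x|\le|x-1/a|$ gives $|1/x-a|\ge1$, so $a$ is not a digit. If $a$ is a nonzero nonunit, then $|1-ab|\ge1$ for all $b\in\mathcal O$. Hence $1/a\in I$, and $a(x)=a$ for all $x\in I$ near $1/a$. Thus the digits are the nonzero nonunits, and **every digit occurs on a nonempty open set**.

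**Lemma 1.** *There are a finite union $\Gamma\supset\partial I$ of lines and circles, and a finite partition of $I$ into sets called atoms, with the following properties. We write $z\sim z'$ for points of the same atom.*

1. *The open set $G=I\setminus\Gamma$ is a union of atoms, each connected subset of $G$ lies in one atom, and $T^{-1}G\subset G$.*
2. *If $z\sim z'$ and $x=1/(z+a)\in T^{-1}z$, then $x'=1/(z'+a)\in T^{-1}z'$ and $x'\sim x$.*

The idea of bounding the coefficients of circles along an orbit appears in [BG] and [Hi]. It is used to build finite partitions over $\mathbb Z[i]$ in [KST].

*Proof.* Consider the forms
$$H(z)=A|z|^2+2\operatorname{Re}(Bz)+E,\qquad A,E\in\mathbb Z,\quad B\in\mathcal O,\quad 0<\Delta:=|B|^2-AE\le4.$$
Each vanishes on a line or a circle. Put $M=4/(1-\rho)$, and let $\mathcal H$ consist of the forms that have $|A|\le M$ and vanish at some $x\in I$. For these, the identity $AH(x)=|A\bar x+B|^2-\Delta$ gives $|A\bar x+B|\le2$. Therefore $|B|\le M+2$ and
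$$|E|=\big|A|x|^2-2\operatorname{Re}\big((A\bar x+B)x\big)\big|\le\rho M+4=M.$$
So $\mathcal H$ is finite.

Let $\Gamma$ be the union of the zero sets of the $H\in\mathcal H$. Call two complex numbers equivalent if every $H\in\mathcal H$ has the same sign ($+$, $0$ or $-$) at both. The sides of $I$ are cut out by forms $|z-b|^2-|z|^2$ with $0<|b|<2$, which belong to $\mathcal H$. So $I$ and $I'$ are unions of equivalence classes. The atoms are the classes contained in $I$.

For $H\in\mathcal H$ and a digit $a$, the form
$$H^a(z)=|z+a|^2H\Big(\frac1{z+a}\Big)=E|z+a|^2+2\operatorname{Re}\big(\bar B(z+a)\big)+A$$
has integral coefficients, the same $\Delta$, and leading coefficient $E$ with $|E|\le M$. So either $H^a\in\mathcal H$, or $H^a$ has constant nonzero sign on $I$. In both cases $z\sim z'$ implies that $H$ has the same sign at $1/(z+a)$ and $1/(z'+a)$. This proves (2).

If $H(x)=0$, then $H^{a(x)}(Tx)=0$, so $Tx\in\Gamma$. Thus $T^{-1}G\subset G$. The rest of (1) is immediate. ∎

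Let $z\in I$, and let $x\in T^{-n}z$ have digits $a_j=a(T^{j-1}x)$ for $1\le j\le n$. Put
$$g_x=\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_n\end{pmatrix}=\begin{pmatrix}p'&p\\q'&q\end{pmatrix},\qquad D_x=q'z+q,\qquad y_x=\frac{q'}{D_x}.$$
By induction, with $x_j=T^jx$,
$$g_x\binom z1=D_x\binom x1,\qquad D_x=\prod_{j=1}^n(a_j+x_j)=\prod_{j=0}^{n-1}x_j^{-1},\qquad |D_x|^{-2}\le\rho^n.\tag{2}$$
We call $y_x$ the *frequency* of $x$. It is the logarithmic derivative of $D_x$ in $z$, with the digits held fixed. Since $|dx_j/dz|\le\rho^{n-j}$ and $|a_j+x_j|>1$, the first product gives $|y_x|\le1/(1-\rho)$.

Suppose $z'=z+\zeta\sim z$. By Lemma 1, $x\mapsto x'=g_x(z')$ is a digit-preserving bijection $T^{-n}z\to T^{-n}z'$, and
$$x'\sim x,\qquad D_{x'}=D_x(1+y_x\zeta),\qquad |x'-x|=\frac{|\zeta|}{|D_xD_{x'}|}\le\rho^n|\zeta|.\tag{3}$$
Exchanging $z$ and $z'$ shows that $(1+y_x\zeta)^{-1}$ is bounded. Hence
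$$\log|1+y_x\zeta|=\operatorname{Re}(y_x\zeta)+O(|\zeta|^2).\tag{4}$$

From now on put $\Lambda=\rho^{-1/100}$.

**Lemma 2 (spacing).** *There is $\varepsilon\in(0,\frac12)$ such that, for all $n\ge1$, all $z\in I$ and every disc $S$ of radius $r$,*
$$\sum_{\substack{x\in T^{-n}z\\ x\in S\ \text{or}\ y_x\in S}}|D_x|^{2\varepsilon-4}\ll\Lambda^n(r+\rho^n)^2.$$

*Proof.* Write $U(v)=\begin{pmatrix}1&v\\0&1\end{pmatrix}$ and $V(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix}$. By (2) and $\det g_x=(-1)^n$,
$$g_x=U(x)\begin{pmatrix}(-1)^n/D_x&0\\0&D_x\end{pmatrix}V(y_x)\,U(-z).$$
For two points $x,\tilde x\in T^{-n}z$, with data $g,D,y$ and $\tilde g,\tilde D,\tilde y$, it follows that
$$g^{-1}\tilde g=U(z)V(-y)\begin{pmatrix}D/\tilde D&\pm D\tilde D(\tilde x-x)\\0&\tilde D/D\end{pmatrix}V(\tilde y)U(-z),$$
$$g\tilde g^{-1}=U(x)\begin{pmatrix}\tilde D/D&0\\ \pm D\tilde D(y-\tilde y)&D/\tilde D\end{pmatrix}U(-\tilde x).$$

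Restrict to points with $X\le|D_x|<2X$. If $|x-\tilde x|\le X^{-2}$, then $g^{-1}\tilde g$ is bounded. If $|y-\tilde y|\le X^{-2}$, then $g\tilde g^{-1}$ is bounded. These matrices have entries in the lattice $\mathcal O$, and $\tilde g$ determines $\tilde x=\tilde g(z)$. So in either case there are $O(1)$ choices of $\tilde x$ for each $x$.

Cover $S$ by sets of diameter $X^{-2}$. We find that $O((1+rX^2)^2)$ terms of the sum have $X\le|D_x|<2X$. If $X\ge\rho^{-n/2}$, the sum of $|D_x|^{-4}$ over these terms is therefore $O((r+\rho^n)^2)$.

Let $\beta\ge1$ bound $\sum_{a\ne0}|z+a|^{-3}$ on $I$, so that $\sum_{x\in T^{-n}z}|D_x|^{-3}\le\beta^n$. Put $Y=(\beta/\rho^2)^n$. The terms with $|D_x|>Y$ contribute at most $Y^{2\varepsilon-1}\beta^n=Y^{2\varepsilon}\rho^{2n}$. The others lie in $O(n)$ dyadic ranges and contribute $O(nY^{2\varepsilon}(r+\rho^n)^2)$. Choose $\varepsilon$ with $(\beta/\rho^2)^{2\varepsilon}<\Lambda$. ∎

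## 3. Three inequalities

Let $\mathcal B$ be the Banach space of functions $f:I\to\mathbb C$ that are Lipschitz on each atom, with norm
$$\|f\|=\|f\|_\infty+\sup_{z\sim z',\,z\ne z'}\frac{|f(z)-f(z')|}{|z-z'|}.$$
Here $\|f\|_\infty$ is the supremum over all of $I$. Functions in $\mathcal B$ are continuous on $G$.

Since $|a(x)|\le2/|x|$ and $|x|^2\le\rho$, there is $\kappa$ with $|c(x)|\le\kappa\log|x|^{-2}$. For $(s,w)$ in
$$\mathcal U=\{(s,w)\in\mathbb C^2:\ 2-\varepsilon+\kappa|\operatorname{Re}w|<\operatorname{Re}s<4\}$$
write $t=\operatorname{Im}s$, and define $\mathcal L=\mathcal L_{s,w}$ by
$$\mathcal Lf(z)=\sum_{Tx=z}e^{wc(x)}|x|^{2s}f(x).$$
By (2),
$$\mathcal L^nf(z)=\sum_{x\in T^{-n}z}W_xf(x),\qquad W_x=e^{w(c(a_1)+\dots+c(a_n))}|D_x|^{-2s},\qquad |W_x|\le|D_x|^{2\varepsilon-4}.$$

**Proposition 3.** *Uniformly for $(s,w)\in\mathcal U$, $n\ge1$ and $f\in\mathcal B$,*
$$\begin{aligned}
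\text{(a)}\quad&\|\mathcal L^nf\|&&\ll\Lambda^n\big(|s|\,\|f\|_\infty+\rho^n\|f\|\big),\\
\text{(b)}\quad&\|\mathcal L^nf\|_\infty&&\ll\Lambda^n\big(\|f\|_1+\rho^n\|f\|\big),\\
\text{(c)}\quad&\|\mathcal L^nf\|_1&&\ll\Lambda^n\big(|t|^{-1/9}\|f\|_\infty+\rho^n\|f\|\big)\qquad\text{if }|t|\ge1.
\end{aligned}$$

*Proof.* Lemma 2 with $S\supset I$ gives $\sum|W_x|\ll\Lambda^n$, so $\|\mathcal L^nf\|_\infty\ll\Lambda^n\|f\|_\infty$. If $z+\zeta\sim z$, then (3) gives
$$\mathcal L^nf(z+\zeta)=\sum_{x\in T^{-n}z}W_xf(x)\,|1+y_x\zeta|^{-2s}+O\big(\Lambda^n\rho^n|\zeta|\,\|f\|\big).\tag{5}$$
By (4), $|1+y_x\zeta|^{-2s}=1+O(|s\zeta|)$. This proves (a).

For the other two parts, tile the plane by squares of side $r\le1$ and keep those that meet $I$. Only $O(1/r)$ of them meet $\Gamma$. Call these *bad* and the others *good*. Each good square lies in one atom.

(b) Take $r=\rho^n$. By Lemma 2, the points $x$ in any one square have total weight $\sum|W_x|\ll\Lambda^nr^2$. The bad squares therefore contribute $O(\Lambda^nr\|f\|_\infty)$. On a good square $S$,
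$$\sup_S|f|\ll r^{-2}\int_S|f|+r\|f\|.$$
Summing over the $O(r^{-2})$ good squares proves (b).

(c) Take $r=|t|^{-2/3}$. The bad squares contribute $O(r\Lambda^n\|f\|_\infty)$ to the integral. On a good square with centre $z$, (4) shows that the sum in (5) equals
$$P(\zeta)+O\big(\Lambda^n|t|^{-1/3}\|f\|_\infty\big),\qquad P(\zeta)=\sum_xW_xf(x)\,e^{-2it\operatorname{Re}(y_x\zeta)}.$$

Expand $|P|^2$ as a sum over pairs $x,\tilde x$ and average over the square. By direct integration, the mean of $e^{-2it\operatorname{Re}(v\zeta)}$ is $O(1/(|t|r|v|))$. This is $O(|t|^{-2/9})$ for pairs with $|y_x-y_{\tilde x}|>|t|^{-1/9}$. By Lemma 2, the remaining pairs satisfy
$$\sum|W_xW_{\tilde x}|\ll\Lambda^{2n}(|t|^{-1/9}+\rho^n)^2.$$
By Cauchy–Schwarz, the mean of $|P|$ is thus $O(\Lambda^n(|t|^{-1/9}+\rho^n)\|f\|_\infty)$. Summing over the good squares proves (c). ∎

The part of $\mathcal L_{s,w}$ coming from one digit $a$ is holomorphic in $(s,w)$ and has norm $O(|s||a|^{2\varepsilon-4})$. So $\mathcal L_{s,w}$ is a holomorphic family of operators on $\mathcal B$.

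Part (1) of the next corollary is a weak form of Hennion's theorem [Hn]. The passage between three norms in part (2) goes back to [D].

**Corollary 4.** *Let $(s,w)\in\mathcal U$.*

1. *The operator $1-\mathcal L$ is Fredholm of index $0$. In particular, it is invertible if it is injective.*
2. *There is a constant $t_0$ such that, if $|t|\ge t_0$, then $1-\mathcal L$ is invertible and $\|(1-\mathcal L)^{-1}g\|_\infty\ll|t|^3\|g\|$.*

*Proof.* (1) Choose a finite set that is $\eta$-dense in every atom. The functions vanishing on it form a closed subspace $\mathcal B_0$ of finite codimension, on which $\|f\|_\infty\le\eta\|f\|$. Take $n$ large and then $\eta$ small. By (a), $\|\mathcal L^nf\|\le\frac12\|f\|$ on $\mathcal B_0$.

For $0\le v\le1$, the operator $1-v^n\mathcal L^n=\big(\sum_{k<n}v^k\mathcal L^k\big)(1-v\mathcal L)$ is then bounded below on $\mathcal B_0$. So is $1-v\mathcal L$, which therefore has closed range and finite-dimensional kernel. Its index is independent of $v$, and is $0$ at $v=0$.

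(2) Let $(1-\mathcal L)f=g$. Choose $n$ with $\rho^n\asymp t^{-2}$, so that $\Lambda^n\asymp|t|^{1/50}$. Then $f=\mathcal L^nf+e$, where $e=\sum_{k<n}\mathcal L^kg$ satisfies $\|e\|\ll t^2\|g\|$ by (a).

For large $|t|$, (a) gives $\|f\|\ll\|e\|+\Lambda^n|t|\|f\|_\infty$, after absorbing the term $\Lambda^n\rho^n\|f\|$. Hence
$$\rho^n\|f\|\ll J:=\|e\|+|t|^{-1/9}\|f\|_\infty.$$
Now (c) gives $\|f\|_1\ll\Lambda^nJ$, and then (b) gives
$$\|f\|_\infty\ll\Lambda^{2n}J\ll|t|^3\|g\|+|t|^{1/25-1/9}\|f\|_\infty.$$
For large $|t|$ the last term can be absorbed. This proves the bound and injectivity, and (1) gives invertibility. ∎

## 4. Fixed points

A *sector at $v$* is a nonempty set $\{v+re^{i\theta}:0<r<r_0,\ \theta_1<\theta<\theta_2\}$. Given finitely many lines and circles, every sector contains a sector with the same vertex that misses them all. Since the directions of lattice points are dense, for every sector $S$ at $0$ there is a nonzero $b\in\mathcal O$ with
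$$1/(kb+I)\subset S\quad\text{for all large integers }k.\tag{6}$$

**Lemma 5.**

1. *For every nonempty open set $S\subset I$ there are digits $a_1,\dots,a_n$ such that every $z\in G$ has a preimage in $S\cap T^{-n}z$ with these digits.*
2. *Let $\omega:G\to\mathbb C$ have modulus $1$ and be Lipschitz on each atom. Suppose that $t,\tau\in\mathbb R$ and*
$$\omega(Tx)=e^{i\tau c(x)}|x|^{2it}\omega(x)\quad\text{on }T^{-1}G.$$
*Then $\omega$ is constant, $t=0$, and $e^{i\tau c(a)}=1$ for every digit $a$.*

*Proof.* (1) We may assume that $S$ is a sector at a point $v\in I\cap K$, and we induct on $Q(v)$. If $v=0$, use (6). Otherwise $1/S$ contains a sector at $1/v$. After shrinking, this sector lies in the interior of a single tile $a+I$. Subtracting $a$ gives a sector in $I$, each point of which has a preimage in $S$ with digit $a$. Its vertex $1/v-a$ satisfies $Q(1/v-a)=|v|^2Q(v)<Q(v)$, so the induction hypothesis applies.

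(2) As in [M], we let the digit tend to infinity. Take a sector $S\subset G$ at $0$, which lies in one atom, and take $b$ as in (6). For $z,z'\in G$ put $x=1/(z+kb)$ and $x'=1/(z'+kb)$. Then
$$\frac{\omega(z)}{\omega(z')}=\Big|\frac{x}{x'}\Big|^{2it}\frac{\omega(x)}{\omega(x')}\longrightarrow1\qquad(k\to\infty).$$
So $\omega$ is constant. For each digit $a$ we then have $e^{i\tau c(a)}|x|^{2it}=1$ on a nonempty open set. This forces $t=0$ and $e^{i\tau c(a)}=1$. ∎

Put $L=\mathcal L_{2,0}$. The branch $z\mapsto x=1/(z+a)$ has Jacobian $|x|^4$, so
$$\int Lf=\int f\quad\text{for all integrable }f.\tag{7}$$

**Lemma 6.** *Let $2\le\operatorname{Re}s\le3$ and $\tau\in\mathbb R$. Suppose that $\mathcal L_{s,i\tau}f=f$ with $0\ne f\in\mathcal B$. Then $s=2$ and $e^{i\tau c}\equiv1$. On $G$, the function $f$ has constant argument and is bounded away from $0$. In particular, $\int f\neq0$.*

*Proof.* If $\|f\|_1=0$, then letting $n\to\infty$ in Proposition 3(b) gives $f=0$. So $\|f\|_1>0$. Integrating $|f|\le\rho^{\operatorname{Re}s-2}L|f|$ now gives $\operatorname{Re}s=2$.

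For every $n$, the two sides of $|f|\le L^n|f|$ have the same integral. By continuity they agree on $G$. Since $|f|$ is bounded away from $0$ on some nonempty open set, Lemma 5(1) shows that $|f|=L^n|f|$ is bounded away from $0$ on all of $G$.

Finally, $|\mathcal Lf|=L|f|$ on $G$, so all terms of $\mathcal Lf(z)$ have the argument of $f(z)$. Apply Lemma 5(2) to $\omega=f/|f|$. ∎

## 5. The Dirichlet series

Let $\mathbf 1$ be the constant function. By (1),
$$Z(s,w):=\sum_{x\in I\cap K}\frac{e^{wC(x)}}{Q(x)^s}=\sum_{n\ge0}\mathcal L_{s,w}^n\mathbf 1(0).$$
Suppose that $\operatorname{Re}s=3$ and $\kappa|\operatorname{Re}w|<\varepsilon$. Then $|W_x|\le\rho^n|D_x|^{2\varepsilon-4}$, so $\sum_x|W_x|\ll(\Lambda\rho)^n$. Hence the series converges absolutely, and
$$Z(s,w)=f(0)\quad\text{whenever } f\in\mathcal B\text{ and }(1-\mathcal L_{s,w})f=\mathbf 1.\tag{8}$$

**Proposition 7.** *There are $\delta\in(0,\varepsilon)$ and functions $s_0,R$ holomorphic near $0$, with $s_0(0)=2$ and $R(0)>0$, such that the following holds for all small $|w|$. The function $Z(\cdot,w)$ extends meromorphically to the strip $2-\delta\le\operatorname{Re}s\le3$. Its only singularity there is a simple pole at $s_0(w)$ with residue $R(w)$, and $Z(s,w)\ll|s|^3$ for $|s-2|\ge\delta$.*

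*Proof.* Define
$$\mathcal M_{s,w}f=f-\mathcal L_{s,w}f+\Big(\int f\Big)\mathbf 1.$$
If $\mathcal M_{2,0}f=0$, then (7) gives $\int f=0$. Thus $Lf=f$, and $f=0$ by Lemma 6. Since $\mathcal M_{2,0}$ has index $0$, it is invertible. Therefore
$$u_{s,w}=\mathcal M_{s,w}^{-1}\mathbf 1,\qquad F(s,w)=1-\int u_{s,w}$$
are holomorphic near $(2,0)$, and
$$(1-\mathcal L_{s,w})u_{s,w}=F(s,w)\,\mathbf 1.\tag{9}$$
Integrating and using (7), we get
$$F(s,w)=\int\big(1-e^{wc(x)}|x|^{2s-4}\big)u_{s,w}(x).$$

In particular $F(2,0)=0$. So $\psi=u_{2,0}$ satisfies $L\psi=\psi$ and $\int\psi=1$. By Lemma 6, $\psi$ is positive and bounded away from $0$ on $G$. By (7), the probability measure $\nu$ with density $\psi$ is $T$-invariant. Moreover,
$$\lambda:=\partial_sF(2,0)=\int\log|x|^{-2}\,d\nu>0.$$
By the implicit function theorem, $F(\cdot,w)$ has a unique zero $s_0(w)$ near $2$. This zero is simple and holomorphic in $w$. The residue of $u_{s,w}(0)/F(s,w)$ there is a holomorphic function $R(w)$, with $R(0)=\psi(0)/\lambda$.

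To see that $\psi(0)>0$, apply Proposition 3(b) to $\mathbf 1_{I\setminus G}\psi$. It shows that $\psi=\lim L^n(\mathbf 1_G\psi)\ge0$ everywhere. Any $x\in G\cap K$ lies in some $T^{-n}0$, so $\psi(0)=L^n\psi(0)\ge Q(x)^{-2}\psi(x)>0$.

By Lemma 6 and Corollary 4(1), $1-\mathcal L_{s,0}$ is invertible for $2\le\operatorname{Re}s\le3$ and $s\ne2$. Invertibility is an open condition. So the two formulas
$$(1-\mathcal L_{s,w})^{-1}\mathbf 1(0)\qquad\text{and}\qquad u_{s,w}(0)/F(s,w)$$
together cover a neighbourhood of the compact set $\{2\le\operatorname{Re}s\le3,\ |t|\le t_0,\ w=0\}$. They agree on their overlap by (9). Corollary 4(2) covers $|t|\ge t_0$ and gives the bound there. By (8), the resulting function continues $Z$. ∎

**Lemma 8.** *The number $\mu=s_0'(0)$ is real, and it is positive if $c\ge0$. Also $\sigma^2:=s_0''(0)>0$.*

*Proof.* Put $u_w=u_{s_0(w),w}$, which is fixed by $\mathcal L_{s_0(w),w}$. Both $s_0(w)$ and $u_w$ are real for real $w$, because $\mathcal M_{s,w}$ is real for real parameters.

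For small $w$, the function $v_w=\log(u_w/\psi)$ is bounded on $G$ and holomorphic in $w$. On the open set $T^{-1}G$, which has full measure, put
$$\Phi_w=wc+(s_0(w)-2)\log|x|^2+v_w-v_w\circ T.$$
Then $\Phi_0=0$, and on $G$ we have
$$L(e^{\Phi_w}\psi)=e^{-v_w}\mathcal L_{s_0(w),w}u_w=\psi.$$
Hence $\int e^{\Phi_w}d\nu=1$.

The integrand is holomorphic in $w$ and is $O(|x|^{-1})$, so we may differentiate twice at $w=0$. With dots for these derivatives, $\int\dot\Phi\,d\nu=0$ and $\int(\ddot\Phi+\dot\Phi^2)\,d\nu=0$. Since $\nu$ is invariant, these identities read
$$\lambda s_0'(0)=\int c\,d\nu,\qquad \lambda s_0''(0)=\int\dot\Phi^2\,d\nu,$$
where $\dot\Phi=c+\mu\log|x|^2+\dot v-\dot v\circ T$.

Every digit occurs on a set of positive $\nu$-measure, so the first identity proves the claims about $\mu$. If $s_0''(0)=0$, then $\dot\Phi=0$ on $T^{-1}G$ by continuity. The function $\dot v=\dot u/\psi$ is real and Lipschitz on each atom of $G$. So for every real $\tau$, Lemma 5(2) applies to $\omega=e^{i\tau\dot v}$ and gives $e^{i\tau c}\equiv1$. Then $c\equiv0$, a contradiction. ∎

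## 6. Proof of the theorem

Let $S_N(w)=\sum_{x\in\Omega_N}e^{wC(x)}$ and $h=N^{-\delta/5}$. Choose a smooth $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$, vanishes on $[1+h,\infty)$, and has $\phi^{(5)}\ll h^{-5}$. For $1\le\operatorname{Re}s\le3$, its Mellin transform satisfies
$$\widehat\phi(s)=\int_0^\infty\phi(v)v^{s-1}\,dv=\frac1s+O(h),\qquad \widehat\phi(s)\ll h^{-4}|s|^{-5}.$$
The second bound follows from five integrations by parts.

Apply Mellin inversion, and move the contour to $\operatorname{Re}s=2-\delta$ using Proposition 7:
$$\begin{aligned}\sum_{x\in I\cap K}e^{wC(x)}\phi\Big(\frac{Q(x)}N\Big)&=\frac1{2\pi i}\int_{\operatorname{Re}s=3}Z(s,w)\widehat\phi(s)N^s\,ds\\&=R(w)\widehat\phi(s_0(w))N^{s_0(w)}+O(h^{-4}N^{2-\delta}).\end{aligned}$$
The error term is $O(hN^2)$.

The left side differs from $S_N(w)$ only in the terms with $N\le Q(x)\le(1+h)N$. These involve $O(hN+\sqrt N)=O(hN)$ denominators, each with $O(N)$ numerators. Each term is $O(N^{\kappa|w|})$, because $|C(x)|\le\kappa\log Q(x)$ by (1).

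Put $\gamma=\delta/10$, so that $h=N^{-2\gamma}$. Restrict $w$ to a disc about $0$ on which $R$ is bounded away from $0$ and $\kappa|w|+|s_0(w)-2|\le\gamma$. Uniformly on this disc,
$$S_N(w)=\frac{R(w)}{s_0(w)}N^{s_0(w)}\big(1+O(N^{-\gamma})\big).$$
For large $N$, the function $\mathbb E_N[e^{wC}]=S_N(w)/S_N(0)$ therefore has a holomorphic logarithm
$$\Psi_N(w)=(s_0(w)-2)\log N+V(w)+O(N^{-\gamma}),\qquad\Psi_N(0)=0,\tag{10}$$
where $V$ is holomorphic and independent of $N$.

We finish with Hwang's quasi-power argument [Hw]. By Cauchy's estimates, we may differentiate (10) at $0$ and keep the error term. This gives
$$\mathbb E_N[C]=\mu\log N+V'(0)+O(N^{-\gamma}),\qquad \mathbb V_N[C]=\sigma^2\log N+V''(0)+O(N^{-\gamma}).$$

On a smaller disc, (10) also gives
$$\Psi_N(w)=\big(\mu w+\tfrac12\sigma^2w^2\big)\log N+O\big(|w|+|w|^3\log N\big).$$
Take $w=i\xi/(\sigma\sqrt{\log N})$ with $|\xi|\le\Xi=\eta\sqrt{\log N}$, for a small fixed $\eta>0$. The characteristic function of $(C-\mu\log N)/(\sigma\sqrt{\log N})$ is then $\varphi_N(\xi)=e^{-\xi^2/2+\Theta}$, where
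$$\Theta\ll\frac{|\xi|+|\xi|^3}{\sqrt{\log N}},\qquad|\Theta|\le1+\frac{\xi^2}4.$$
Since $|e^\Theta-1|\le|\Theta|e^{|\Theta|}$, we obtain
$$|\varphi_N(\xi)-e^{-\xi^2/2}|\ll\frac{(|\xi|+|\xi|^3)\,e^{-\xi^2/4}}{\sqrt{\log N}}.$$
Esseen's inequality now gives the error $O(1/\sqrt{\log N})$, uniformly in $u$. The claims on the signs of $\mu$ and $\sigma^2$ are Lemma 8. ∎

## References

[BV] V. Baladi and B. Vallée, *Euclidean algorithms are Gaussian*, J. Number Theory 110 (2005), 331–386.

[BM] M. Bordignon and P. Minelli, *The limiting distribution of elliptic Dedekind sums*, arXiv:2604.17077.

[BG] W. Bosma and D. Gruenewald, *Complex numbers with bounded partial quotients*, J. Aust. Math. Soc. 93 (2012), 9–20.

[D] D. Dolgopyat, *On decay of correlations in Anosov flows*, Ann. of Math. 147 (1998), 357–390.

[ENN] H. Ei, H. Nakada and R. Natsui, *On the ergodic theory of maps associated with the nearest integer complex continued fractions over imaginary quadratic fields*, Discrete Contin. Dyn. Syst. 43 (2023), 3883–3924.

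[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Hn] H. Hennion, *Sur un théorème spectral et son application aux noyaux lipchitziens*, Proc. Amer. Math. Soc. 118 (1993), 627–634.

[Hs] D. Hensley, *The number of steps in the Euclidean algorithm*, J. Number Theory 49 (1994), 142–182.

[Hi] R. Hines, *Badly approximable numbers over imaginary quadratic fields*, arXiv:1707.07231.

[Hw] H.-K. Hwang, *On convergence rates in the central limit theorems for combinatorial structures*, European J. Combin. 19 (1998), 329–343.

[KST] C. Kalle, F. M. Sélley and J. M. Thuswaldner, *A finiteness condition for complex continued fraction algorithms*, arXiv:2406.18689.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KLL] D. Kim, J. Lee and S. Lim, *Euclidean algorithms are Gaussian over imaginary quadratic fields*, arXiv:2401.00734.

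[M] I. D. Morris, *A short proof that the number of division steps in the Euclidean algorithm is normally distributed*, arXiv:1502.07616.
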